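# Individually Fair k-Median: Cost 2+ε at the Optimal Fairness Factor 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $\big(\frac{3^p+1}{2}+\varepsilon,\,3\big)$-bicriteria approximation for individually fair $k$-clustering with cost $\sum_v d(v,S)^p$. It opens at most $k$ centers and works for arbitrary client radii. At fairness factor 3, the cost factor for $k$-median drops from $7.081+\varepsilon$ to $2+\varepsilon$. For $k$-means it drops from $256+\varepsilon$ to $5+\varepsilon$, and to $11/3+\varepsilon$ in Euclidean space. We also prove that the factor 3 is optimal: under the Exponential Time Hypothesis, no smaller fairness factor is compatible with any constant cost factor.

## 1. Introduction

An instance consists of clients $C$ and candidate centers $F$ in a metric space, an integer $k$, and radii $r_j\in[0,\infty]$ for $j\in C$. For a fixed $p\ge1$, let
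$$\operatorname{cost}(S)=\sum_{j\in C}d(j,S)^p .$$
A set $S\subseteq F$ is *feasible* if $|S|\le k$ and $d(j,S)\le r_j$ for all $j$. Let OPT be the least cost of a feasible set. A *$(\beta,\gamma)$-approximation* returns $S\subseteq F$ with
$$|S|\le k,\qquad \operatorname{cost}(S)\le\beta\cdot\mathrm{OPT},\qquad d(j,S)\le\gamma r_j\quad\text{for all } j\in C.$$

*$\alpha$-fair $k$-clustering* [JKL, MV, VY] is the special case $C=F=P$ with $|P|=n$ and $r_j=\alpha\, r(j)$. Here $\alpha\geq1$, and $r(j)$ is the least radius of a ball around $j$ that contains at least $n/k$ points of $P$.

### Previous results

Mahabadi and Vakilian [MV] gave a $(p^{O(p)},7)$-approximation for $\alpha$-fair $k$-clustering. The best known guarantees in general metrics are the first two rows below. All cost factors refer to the sum of $p$-th powers.

| | $k$-median | $k$-means | general $p$ |
|---|---|---|---|
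| Chakrabarty–Negahbani [CN] | $(8,8)$ | $(16,8)$ | $(2^{p+2},8)$ |
| Vakilian–Yalçıner [VY] | $(7.081+\varepsilon,3)$ | $(256+\varepsilon,3)$ | $(16^p+\varepsilon,3)$ |
| **This paper** | $(2+\varepsilon,3)$ | $(5+\varepsilon,3)$ | $(\frac{3^p+1}2+\varepsilon,3)$ |

Dabas, Khuller and Maiti [DKM] review the area as of November 2026. For $k$-median with a common radius, they list an $(8,4)$-approximation by Alamdari and Shmoys and a $(3+\varepsilon,7)$-approximation by Chi, Guo and Jia. They refute the subroutine behind a claimed $(4,2)$-approximation for individually fair $k$-median. They also show that 3 is the optimal radius factor for *facility location*. That lower bound uses candidate facilities separate from the clients, so it does not cover $C=F$.

Without radius constraints, Byrka et al. [B1] obtain the factor $\frac{3^p+1}2+\varepsilon$, and [B2] obtains $11/3+\varepsilon$ for Euclidean $k$-means. A recent preprint [OAI] obtains $1+2/e+\varepsilon$ for $k$-median.

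### New results

**Theorem 1.** Fix $p\ge1$ and $\varepsilon>0$. There is a deterministic polynomial-time $\big(\frac{3^p+1}{2}+\varepsilon,\,3\big)$-approximation for feasible instances with arbitrary $C$, $F$ and radii. In particular, this holds for $\alpha$-fair $k$-clustering for every $\alpha\ge1$. For $p=2$ and Euclidean distances in any dimension, the guarantee improves to $(11/3+\varepsilon,\,3)$.

**Theorem 2.** Assume the Exponential Time Hypothesis (ETH). There is a constant $c$ such that, for all fixed $p\ge1$ and $\gamma<3$, 1-fair $k$-clustering has no polynomial-time $\big(n^{1/(\log\log n)^{c}},\gamma\big)$-approximation. In particular, it has no $(O(1),\gamma)$-approximation.

Theorem 1 improves the main theorem of [VY] for every $p$. It improves both factors of [CN] for $p\le5$; for large $p$, [CN] has a smaller cost factor, at fairness factor 8. We do not claim that our cost factor is optimal. Whether $(1+2/e+\varepsilon,3)$ is achievable for $k$-median remains open.

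### Techniques and credit

We build on the iterative rounding of [B1, B2]. From those papers we take the basic move, the per-client potential and its pair inequality. From [B2] we also take the idea of splitting and biasing moves to control an exponential of the opening mass.

Those algorithms first discretize the LP solution. They then open $k+O(1)$ centers and remove the surplus by the reduction of Li and Svensson [LS]. Neither the discretization nor the reduction is designed to preserve each client's radius. We avoid both, as follows.

1. We strengthen the LP so that no fractional center affects much cost (Section 3). This adapts the sparsification of [LS] and of Krishnaswamy, Li and Sandeep [KLS].
2. We choose moves with a pessimistic estimator that controls mass and cost together. It keeps the mass strictly below $k+1$ (Section 5).
3. We stop when little fractional connection cost remains. A different rounding then loses a large constant on that remainder, but only $1+O(\varepsilon)$ on the rest of the cost (Section 6).

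Steps 2 and 3, and the reduction proving Theorem 2, are the main new ingredients.

## 2. Preliminaries

Write $c_{ij}=d(i,j)^p$, $(a)_+=\max\{a,0\}$ and $y(S)=\sum_{i\in S}y_i$. For integer $p$ and rational input, the algorithm uses rationals of polynomial length, apart from two exponentials that we approximate explicitly. For non-integer $p$ we follow the usual convention of ignoring the precision of $p$-th powers.

Call $\beta\ge1$ *admissible* if the following holds for every point $j$ and every finite family $S$ of points with weights $y_i\ge0$, where $d_i=d(i,j)$:
$$\sum_{i,h\in S}y_iy_h\big((d_i+d(i,h))^p-\beta d_i^p\big)_+\ \le\ \sum_{i,h\in S}y_iy_h\big(\beta d_h^p-d_i^p\big)_+ .\tag{1}$$

The constants in the next lemma are due to [B1]. We include a proof.

**Lemma 3.** The value $\beta=(3^p+1)/2$ is admissible in every metric. For $p=2$, the value $\beta=11/3$ is admissible in Euclidean space.

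*Proof.* Let $t_{ih}=((d_i+d(i,h))^p-\beta d_i^p)_+$. Drop the positive parts on the right of (1) and symmetrize. It then suffices to prove
$$\sum_{i,h} y_iy_h(t_{ih}+t_{hi})\le(\beta-1)\sum_{i,h} y_iy_h(d_i^p+d_h^p).$$

In a general metric, convexity gives
$$(d_i+d(i,h))^p\le(2d_i+d_h)^p\le3^{p-1}(2d_i^p+d_h^p).$$
If $t_{ih}$ and $t_{hi}$ are both positive, their sum is at most $(3^p-\beta)(d_i^p+d_h^p)$, and $3^p-\beta=\beta-1$. If only one is positive, say $t_{ih}$, it is at most $(2\cdot3^{p-1}-\beta)d_i^p+3^{p-1}d_h^p$. Both coefficients are at most $\beta-1$.

In the Euclidean case, $(a+b)^2\le3a^2+\frac32b^2$ gives $t_{ih}\le(\frac32d(i,h)^2-\frac23d_i^2)_+$. Since $d_i^2+d_h^2\ge d(i,h)^2/2$, the same two cases give $t_{ih}+t_{hi}\le\frac83d(i,h)^2$. Finally, if $v_i$ is the vector from $j$ to $i$, then
$$\sum_{i,h} y_iy_h\,d(i,h)^2=\sum_{i,h} y_iy_h(d_i^2+d_h^2)-2\Big\|\sum_i y_iv_i\Big\|^2 .\qquad\square$$

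Fix an admissible constant $\beta$, and fix $\varepsilon\le1/2$ with $1/\varepsilon$ an integer. We will prove the guarantee $\big(\frac{\beta+7\varepsilon}{1-\varepsilon},3\big)$, which gives Theorem 1 after rescaling $\varepsilon$. Define the constants
$$\xi=\varepsilon\Big(\frac{\varepsilon}{60}\Big)^p,\qquad \eta=\frac{\varepsilon\xi}{6(\beta+1)},\qquad L=1+\frac1\eta,\qquad \theta=\frac{\eta}{2(L+2)}.$$

We have $\mathrm{OPT}=0$ exactly when $C\subseteq F$ and $|C|\le k$, and then we return $C$. Otherwise we try polynomially many powers of two for a value $U$. One of them satisfies $\mathrm{OPT}\le U\le2\,\mathrm{OPT}$. Put
$$T=\frac{\varepsilon\theta^2U}{4},\qquad \tau=\frac{T}{2\cdot3^p},\qquad \sigma=\frac{\tau}{3\cdot9^p}.$$
The ratio $U/\sigma$ is a constant.

## 3. A fractional solution with small loads

For a point $x$, define
$$\mu(x)=\min\big\{a\ge0:\ a^p\cdot|\{j\in C:d(x,j)\le a\}|\ge\sigma\big\}.$$
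Then $\mu(x)>0$, and the triangle inequality gives $\mu(x')\le\mu(x)+d(x,x')$.

Given $X\subseteq C$ and a nonempty $G\subseteq F$, define
$$\ell(j)=\max\big(\{0\}\cup\{d(x,G)-d(x,j):x\in X\}\big),\qquad R_j=\min\big\{r_j,\ 3\max\{\mu(j),\ell(j)\}\big\}.$$

Let $O$ be an optimal solution. Assign each client to a nearest center of $O$, and let $C_o$ be the set of clients assigned to $o$.

**Lemma 4.** If $\mathrm{OPT}\le U$, there are $X\subseteq C$ and a nonempty $G\subseteq O$, with $|X|\le U/\sigma$ and $|G|\le 2U/\sigma+1$, such that

- $d(j,O)\le R_j$ for every client $j$, and
- $\sum_{j\in C_o}R_j^p\le\tau$ for every $o\in O\setminus G$.

*Proof.* Let $\Delta_j=d(j,O)$. Scan the clients in nonincreasing order of $\Delta_j$. Add $j$ to $X$ if $\Delta_j>3\mu(j)$ and $\Delta_j>3(\Delta_x-d(x,j))$ for every $x$ already in $X$.

If $x$ was added before $x'$, then
$$d(x,x')>\Delta_x-\Delta_{x'}/3\ge(\Delta_x+\Delta_{x'})/3>\mu(x)+\mu(x').$$
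So the closed balls of radius $\mu(x)$ around the points $x\in X$ are disjoint. Each client in the ball of $x$ is at distance at least $\mu(x)$ from $O$, so this ball contributes at least $\sigma$ to OPT. Hence $|X|\le U/\sigma$.

Let $G$ consist of the center assigned to each $x\in X$, every $o$ with $\sum_{j\in C_o}\Delta_j^p>\sigma$, and one arbitrary center of $O$. The bound on $|G|$ follows.

For $x\in X$ we have $d(x,G)=\Delta_x$. Therefore $\ell(j)\le\Delta_j$ for all $j$, with equality on $X$. For $j\notin X$, the scanning rule gives $\Delta_j\le3\max\{\mu(j),\ell(j)\}$. Since also $\Delta_j\le r_j$, we get $\Delta_j\le R_j$ for all $j$.

Now let $o\in O\setminus G$. For $j\in C_o$,
$$\mu(j)\le\mu(o)+\Delta_j\le3\max\{\mu(o)/2,\Delta_j\}.$$
The clients with $\Delta_j\le\mu(o)/2$ contribute at most $3^p\sigma$ to $\sum_{j\in C_o}\mu(j)^p$, by the minimality of $\mu(o)$. The other clients contribute at most $3^p\sigma$, because $o\notin G$. Thus
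$$\sum_{j\in C_o}R_j^p\le3^p\sum_{j\in C_o}\big(\mu(j)^p+\Delta_j^p\big)\le3^p(2\cdot3^p+1)\sigma\le\tau.\qquad\square$$

We enumerate all pairs $(X,G)$ within these size bounds. For each pair, we minimize $\sum_{i,j}c_{ij}x_{ij}$ subject to
$$\begin{aligned}
&\textstyle\sum_i x_{ij}=1\ \ (j\in C),\qquad 0\le x_{ij}\le y_i\le1,\qquad \sum_i y_i\le k,\qquad y_i=1\ \ (i\in G),\\
&x_{ij}=0\quad\text{if } d(i,j)>R_j,\text{ or if } i\notin G\text{ and }R_j^p>\tau,\\
&\textstyle\sum_jR_j^p\,x_{ij}\le\tau y_i\quad(i\in F\setminus G).
\end{aligned}$$
Let LP be the optimal value. We discard the guess $(U,X,G)$ if the program is infeasible or $\mathrm{LP}>U$. By Lemma 4, some surviving guess has $\mathrm{LP}\le\mathrm{OPT}$ and $U\le2\,\mathrm{OPT}$. Everything below applies to every surviving guess.

We next split the centers outside $G$ into co-located *pieces*, balancing their loads as in [KLS]. From now on, $y_i$ denotes the mass of piece $i$.

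**Lemma 5.** In polynomial time we can construct a set $V_0$ of pieces with masses $y_i\in(0,1]$, and sets $F_j\subseteq V_0$ with $y(F_j)\le1$, such that:

- **(a)** $|G|+y(V_0)\le k$.
- **(b)** Every piece of $F_j$ is within distance $R_j$ of $j$. If $y(F_j)<1$, then $d(j,G)\le R_j$.
- **(c)** $\sum_j\big(\sum_{i\in F_j}y_ic_{ij}+(1-y(F_j))\,d(j,G)^p\big)\le \mathrm{LP}$.
- **(d)** $\sum_{j:\,i\in F_j}(3R_j)^p\le T$ for every piece $i$.

*Proof.* Consider a center $i\notin G$ with LP opening $b>0$. Starting at 0, lay consecutive half-open intervals of lengths $x_{ij}$ on the real line, in nonincreasing order of $R_j$. Let $\varphi(u)=R_j^p$ on the interval of $j$, and $\varphi(u)=0$ after the last interval. Then $\varphi$ is nonincreasing, $\varphi\le\tau$, and $\int_0^\infty\varphi\le\tau b$.

Wrap the line around a circle of length $b$. Since $x_{ij}\le b$, no interval overlaps itself. Cut the circle at 0 and at all interval endpoints. The resulting arcs are the pieces, with mass equal to length. Put into $F_j$ the arcs covered by the interval of $j$.

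The sum of $R_j^p$ over the clients covering a point $u\in[0,b)$ is
$$\sum_{a=0}^\infty\varphi(u+ab)\le\tau+\frac1b\int_0^\infty\varphi\le2\tau .$$
This proves (d). The pieces of $i$ in $F_j$ have total mass $x_{ij}$, so (a)–(c) follow from the LP. $\square$

## 4. Moves

A *state* is a pair $(A,V)$, where $A$ is a multiset of open centers and $V\subseteq V_0$ is the set of surviving pieces. The members of $A$ and $V$ are distinct *elements*, even when co-located. Each $q\in A$ has mass $y_q=1$. The total mass is
$$M=|A|+y(V).$$
We start from $(G,V_0)$. The multiset $A$ only grows, so $M\ge1$ always.

For each $i\in V$, let $(w_{qi})_{q\in A\cup V}$ be its *nearest unit of mass*. That is, $0\le w_{qi}\le y_q$ and $\sum_qw_{qi}=1$, and the elements are filled in order of distance from $i$, starting with $i$ itself. In particular, $w_{ii}=y_i$.

For an element $q$ and $u\in(0,y_q]$, consider the set $\{i\in V:w_{qi}\ge u\}$. Take each maximal interval $I$ of values of $u$ on which this set is constant and nonempty, and partition the set into blocks as follows. While the remaining mass exceeds $L+1$, remove a block of mass in $[L,L+1)$. The nonempty remainder is the *primary* block.

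Each block $Y$ defines a **move** $e=(q,Y)$ with *pivot* $q$ and weight $\lambda_e$ equal to the length of $I$. The move deletes $Y$ from $V$. If $q$ is a piece, the move also adds to $A$ a new center at the location of $q$. A move is primary if its block is.

There are polynomially many moves, and each deletes at least one piece. By construction:

- **(W1)** The moves $(q,Y)$ with a given pivot $q$ and with $i\in Y$ have total weight $w_{qi}$. Hence the moves that delete $i$ have total weight 1.
- **(W2)** For $q\in V$, the primary moves with pivot $q$ have total weight $y_q$. This uses $w_{qq}=y_q$.

### 4.1 Fairness

**Lemma 6.** After any sequence of moves, each client $j$ satisfies at least one of the following:

- $d(j,A)\le3R_j$;
- $F_j\subseteq V$ and $y(F_j)=1$.

*Proof.* This holds initially by Lemma 5(b), and the first alternative persists once it holds. Suppose the second holds and a move $(q,Y)$ deletes some $i\in F_j$. The set $F_j$ is a unit of mass within distance $2R_j$ of $i$, and $w_{qi}>0$. Hence $d(i,q)\le2R_j$, and so $d(j,q)\le3R_j$. After the move, a center is open at the location of $q$. $\square$

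### 4.2 Mass

A move $e=(q,Y)$ changes $M$ by $m_e=\mathbf 1[q\in V]-y(Y)$.

**Lemma 7.** We have $|m_e|\le L+1$ and $\sum_e\lambda_em_e\le\eta\sum_e\lambda_e|m_e|$.

*Proof.* The first claim follows from the block sizes. In $\sum_e\lambda_em_e$, the deletions contribute $-y(V)$ by (W1). The openings in primary moves contribute $y(V)$ by (W2). So the sum is at most the total weight of the non-primary moves. Each such move has $|m_e|\ge L-1=1/\eta$. $\square$

### 4.3 Cost

Define
$$B_j=\min\{d(j,A),3R_j\}^p,\qquad f_j=B_j-\sum_{i\in F_j\cap V}y_i(B_j-\beta c_{ij})_+,$$
$$D=\sum_j\sum_{i\in F_j\cap V}y_ic_{ij},\qquad \Phi=\sum_jf_j+\varepsilon D .$$
Thus $B_j$ is a backup cost for client $j$, and $D$ is the remaining fractional connection cost. With $t_j=1-y(F_j\cap V)$, we have
$$t_jB_j\le f_j\le t_jB_j+\beta\sum_{i\in F_j\cap V}y_ic_{ij}.\tag{2}$$
By Lemma 5(c), the initial potential satisfies $\Phi_0\le(\beta+\varepsilon)\mathrm{LP}$.

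**Lemma 8.** In every state there are numbers $g_e$ such that move $e$ changes $\Phi$ to a value at most $\Phi+g_e$, and
$$|g_e|\le(L+2)T,\qquad \sum_e\lambda_eg_e\le-\varepsilon D,\qquad \sum_e\lambda_e|g_e|\le2\Phi .$$

*Proof.* Let $S_j=\{i\in F_j\cap V:\beta c_{ij}<B_j\}$ and $s_j=y(S_j)$. Then
$$f_j=(1-s_j)B_j+\beta\sum_{i\in S_j}y_ic_{ij}.$$
A move $e=(q,Y)$ replaces $B_j$ by $B_j'=\min\{B_j,c_{qj}\}$. Pieces outside $S_j$ contribute nothing to the sum defining $f_j$, either before or after the move. Hence the change in $f_j$ is exactly
$$\sum_{i\in S_j\cap Y}y_i(B'_j-\beta c_{ij})_+\ -\ \Gamma_{qj},$$
where
$$\Gamma_{qj}=(1-s_j)(B_j-B'_j)+\sum_{h\in S_j}y_h(\beta c_{hj}-B'_j)_+ .$$
Note that $0\le\Gamma_{qj}\le f_j\le B_j$. Define
$$\begin{aligned}
\mathrm{loss}_e&=\sum_j\sum_{i\in S_j\cap Y}y_i(B'_j-\beta c_{ij})_+,\\
\mathrm{gain}_e&=\mathbf 1[e\text{ is primary}]\sum_{j:\,q\in S_j}\Gamma_{qj}+\varepsilon\sum_j\sum_{i\in F_j\cap Y}y_ic_{ij},
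\end{aligned}$$
and let $g_e=\mathrm{loss}_e-\mathrm{gain}_e$. We have only omitted nonpositive terms $-\Gamma_{qj}$, so the new potential is at most $\Phi+g_e$.

By Lemma 5(d), $\mathrm{loss}_e\le y(Y)T$ and $\mathrm{gain}_e\le T+y(Y)T$. Both are nonnegative, so $|g_e|\le(L+2)T$.

Put $\Gamma=\sum_j\sum_{q\in S_j}y_q\Gamma_{qj}$, and note that $\Gamma\le\sum_jf_j$. By (W1) and (W2),
$$\sum_e\lambda_e\,\mathrm{gain}_e=\Gamma+\varepsilon D\le\Phi .$$
Both remaining claims therefore follow once we show $\sum_e\lambda_e\,\mathrm{loss}_e\le\Gamma$.

Fix $j$ and $i\in S_j$. The function
$$\phi(a)=\big(\min\{B_j,(d(i,j)+a)^p\}-\beta c_{ij}\big)_+$$
is nondecreasing and at most $B_j-c_{ij}$. By (W1) and the triangle inequality, the pair $(j,i)$ contributes at most $y_i\sum_qw_{qi}\,\phi(d(i,q))$ to the weighted loss.

Among all units of mass, the nearest unit minimizes this sum. Compare it with the unit consisting of $S_j$ and any further mass $1-s_j$, which exists because $M\ge1$. This gives
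$$\sum_qw_{qi}\,\phi(d(i,q))\le\sum_{h\in S_j}y_h\big((d(i,j)+d(i,h))^p-\beta c_{ij}\big)_++(1-s_j)(B_j-c_{ij}).$$
Multiply by $y_i$, sum over $i\in S_j$, and apply (1). The contribution of client $j$ is at most
$$\sum_{i\in S_j}y_i\Big(\sum_{h\in S_j}y_h(\beta c_{hj}-c_{ij})_++(1-s_j)(B_j-c_{ij})\Big)=\sum_{i\in S_j}y_i\Gamma_{ij}.$$
The equality uses $c_{ij}<B_j$ for $i\in S_j$. Summing over $j$ finishes the proof. $\square$

## 5. Keeping the mass below $k+1$

Let $Z=\Phi_0+\varepsilon U$. Since $\mathrm{LP}\le U$ and $\varepsilon\le1/2$, we have $Z\le(\beta+1)U$.

**Lemma 9.** In deterministic polynomial time we can find a sequence of moves that ends in a state with
$$M<k+1,\qquad \Phi\le Z,\qquad D\le\xi U .$$

*Proof.* Consider the estimator
$$\Psi=\exp\big(\theta(M-k-1)\big)+\exp\big(\theta(\Phi-Z)/T\big).$$
If $\Psi<1$, then $M<k+1$ and $\Phi<Z$. Initially,
$$\Psi\le \exp(-\theta)+\exp(-4/\theta)\le1-\theta/2+\theta/4=1-\theta/4 .$$

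*Claim: if $\Psi<1$ and $D>\xi U$, then some move does not increase $\Psi$.*

Moves exist, since $D>0$ implies $V\ne\emptyset$. By Lemma 8 and the choice of $\eta$,
$$\sum_e\lambda_eg_e\le-\varepsilon\xi U=-6\eta(\beta+1)U\le-6\eta\Phi\le-3\eta\sum_e\lambda_e|g_e| .\tag{3}$$
Bias the weights by setting $\lambda'_e=\lambda_e(1-2\eta\operatorname{sgn}m_e)$. Then $0<\lambda'_e\le2\lambda_e$. Let $\chi$ be either of the vectors $(m_e)_e$ and $(g_e/T)_e$. Lemma 7 in the first case, and (3) in the second, give
$$\sum_e\lambda'_e\chi_e\le-\eta\sum_e\lambda_e|\chi_e| .$$
In both cases $\theta|\chi_e|\le\theta(L+2)=\eta/2$. Using $\exp(a)\le1+a+a^2$ for $|a|\le1$, we obtain
$$\sum_e\lambda'_e\big(\exp(\theta\chi_e)-1\big)\le-\theta\eta\sum_e\lambda_e|\chi_e|+\frac{\theta\eta}2\sum_e2\lambda_e|\chi_e|=0 .$$
So neither term of $\Psi$ increases on average under the weights $\lambda'$. This proves the claim.

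While $D>\xi U$, the algorithm evaluates the value of $\Psi$ after each possible move, to additive accuracy $\theta/(16|V_0|)$, and takes the move with the smallest estimate. Each step increases $\Psi$ by at most $\theta/(8|V_0|)$, and there are at most $|V_0|$ steps. Hence $\Psi\le1-\theta/8$ throughout. $\square$

## 6. The final rounding

We finish by rounding over two laminar families, as in algorithms for matroid median [Sw]. What matters here is that the backup costs $t_jB_j$ are almost preserved.

**Lemma 10.** From any state reached by moves and satisfying $M<k+1$, we can compute in polynomial time a set $S\subseteq F$ with $|S|\le k$, with $d(j,S)\le3R_j$ for all $j$, and with
$$\operatorname{cost}(S)\le\frac1{1-\varepsilon}\Big(\sum_jt_jB_j+(60/\varepsilon)^pD\Big)+T .$$

*Proof.* Let $\rho_j$ be the least radius such that the set $W_j$ of elements within distance $\rho_j$ of $j$ has mass at least 1. Then $|\rho_j-\rho_{j'}|\le d(j,j')$, and the *open* ball of radius $\rho_j$ around $j$ has mass less than 1. Put $Q_j=\min\{B_j,(3\rho_j)^p\}$.

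**Step 1: sets that must receive a center.** Scan the clients in nondecreasing order of $\rho_j$, and keep $W_j$ if it is disjoint from all sets kept so far. This is the standard greedy filtering, as in [JKL, MV]. Let $\mathcal W$ be the family of kept sets that contain no element of $A$. These are disjoint subsets of $V$, each of mass at least 1. Since $y(V)<k+1-|A|$, we have
$$|\mathcal W|\le k-|A| .\tag{4}$$

Suppose $S$ contains the locations of $A$ and of at least one piece from each set in $\mathcal W$. Every $W_j$ meets a kept set $W_{j'}$ with $\rho_{j'}\le\rho_j$, so $d(j,S)\le3\rho_j$. By Lemma 6, either $d(j,A)\le3R_j$ or $\rho_j\le R_j$. Therefore
$$d(j,S)^p\le Q_j\le(3R_j)^p\quad\text{for all }j.\tag{5}$$

**Step 2: sets that receive at most one center.** Let
$$N_j=\{i\in F_j\cap V:\ d(i,j)<\varepsilon\rho_j/20\}.$$
Call $j$ *tight* if $y(N_j)>\varepsilon$. A tight client has $\rho_j>0$. Form a graph on the tight clients by joining $j$ and $j'$ when $N_j\cap N_{j'}\neq\emptyset$. For each connected component, take the union of its sets $N_j$. These unions form a family $\mathcal K$ of disjoint subsets of $V$.

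We claim that $y(K)<1$ for every $K\in\mathcal K$. If $j'$ and $j''$ are adjacent, then
$$d(j',j'')\le\tfrac{\varepsilon}{20}(\rho_{j'}+\rho_{j''})\le\tfrac{\varepsilon}{20}\big(2\rho_{j'}+d(j',j'')\big),$$
and so $d(j',j'')\le\varepsilon\rho_{j'}/8$.

Now take a path $j=j_0,j_1,\dots,j_a$ with $a\le2/\varepsilon$. By induction on $b\le a$,
$$d(j,j_b)\le b\varepsilon\rho_j/4\le\rho_j/2\qquad\text{and}\qquad\rho_{j_b}\le2\rho_j .$$
Thus every $N_{j_b}$ lies in the open ball of radius $\rho_j$ around $j$.

If this were a shortest path of length $2/\varepsilon$, the $1/\varepsilon+1$ sets $N_{j_0},N_{j_2},\dots,N_{j_{2/\varepsilon}}$ would be pairwise disjoint. Their total mass would exceed 1, which is impossible inside that ball. So every client in the component of $j$ is at graph distance less than $2/\varepsilon$ from $j$. The union for this component therefore lies in the open ball, which proves the claim.

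**Step 3: rounding.** Consider the polytope of vectors $z\in[0,1]^V$ satisfying
$$z(W)\ge1\ \ (W\in\mathcal W),\qquad z(K)\le1\ \ (K\in\mathcal K),\qquad z(V)\le k+1-|A| .$$
It contains $y$. Its constraints come from two laminar families, $\mathcal W\cup\{V\}$ and $\mathcal K$. The incidence matrix of a union of two laminar families is totally unimodular [Sch, Chapter 41], so the polytope is integral. Define the affine function
$$E(z)=\sum_{j\text{ not tight}}Q_j+\sum_{j\text{ tight}}\Big((1-z(N_j))Q_j+\sum_{i\in N_j}z_ic_{ij}\Big),$$
and compute an integral point $z$ of the polytope with $E(z)\le E(y)$.

If $z(V)=k+1-|A|$, then by (4) we can drop one selected piece $i$ and still meet every set in $\mathcal W$. By Lemma 5(d), this increases $E$ by at most $\sum_{j:\,i\in F_j}Q_j\le T$.

Let $S$ be the set of locations of $A$ and of the selected pieces. Then $|S|\le k$, and (5) holds. For tight $j$ we have $z(N_j)\in\{0,1\}$. Hence
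$$\operatorname{cost}(S)\le E(z)\le E(y)+T.$$

It remains to bound $E(y)$. Each $i\in(F_j\cap V)\setminus N_j$ satisfies $Q_j\le(3\rho_j)^p\le(60/\varepsilon)^pc_{ij}$. So every client $j$ satisfies
$$(1-y(N_j))Q_j+\sum_{i\in N_j}y_ic_{ij}\le t_jB_j+(60/\varepsilon)^p\sum_{i\in F_j\cap V}y_ic_{ij}.$$
For a tight client, the left side is its term in $E(y)$. For any other client, the left side is at least $(1-\varepsilon)Q_j$. Summing over the clients proves the lemma. $\square$

**Proof of Theorem 1.** For each surviving guess $(U,X,G)$, apply Lemmas 5, 9 and 10, and return the cheapest resulting set. There are polynomially many guesses. Every resulting set has at most $k$ centers and satisfies $d(j,S)\le3R_j\le3r_j$.

Consider a guess with $\mathrm{LP}\le\mathrm{OPT}$ and $U\le2\,\mathrm{OPT}$. By (2) and Lemma 9,
$$\sum_jt_jB_j\le\Phi\le(\beta+\varepsilon)\mathrm{OPT}+\varepsilon U\qquad\text{and}\qquad(60/\varepsilon)^pD\le\varepsilon U .$$
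Also $T\le\varepsilon U$. Lemma 10 now gives
$$\operatorname{cost}(S)\le\frac{\beta+7\varepsilon}{1-\varepsilon}\,\mathrm{OPT}.$$
Lemma 3 supplies the stated values of $\beta$. $\square$

If no guess survives, the instance is infeasible. For $\alpha$-fair clustering we can then return the 2-fair solution of [JKL], which always exists. So the output is $3\alpha$-fair even when no $\alpha$-fair solution exists, as the definition in [VY] requires.

## 7. The fairness factor 3 is optimal

The *density* of a $\kappa$-vertex subgraph is its number of edges divided by $\binom\kappa2$. We use the following result.

**Theorem (Manurangsi [Man]).** Assuming ETH, there is a constant $c_0>0$ such that no polynomial-time algorithm, given an $N$-vertex graph and an integer $\kappa\le N$, distinguishes between the following cases:

- the graph contains a $\kappa$-clique;
- every $\kappa$-vertex subgraph has density at most $N^{-1/(\log\log N)^{c_0}}$.

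**Proof of Theorem 2.** We may assume $\kappa\ge17$, since smaller values can be handled by enumeration. Repeatedly delete vertices of degree less than $\kappa-1$. If nothing remains, there is no $\kappa$-clique. Otherwise both cases are preserved, and the remaining graph has $N'\ge\kappa$ vertices and $m\ge N'(\kappa-1)/2$ edges. Put $a=\lfloor(\kappa-1)/8\rfloor$ and $s=a\kappa$. Then
$$\kappa^2/16\le s\le aN'\le m/4,\qquad 2s\le\tbinom\kappa2 .$$

**Construction.** Let $H=m^2$ and $J=4sm$, so that $J\le H$. Create the following sites.

- For each edge $e$, an *edge site* $e$ holding $H$ points.
- For each vertex $v$ and each $t\in\{1,\dots,a\}$, a *vertex site* $(v,t)$ holding $J$ points.
- For each edge $e$, each endpoint $v$ of $e$ and each $t\in\{1,\dots,a\}$, a *link* $(e,v,t)$ holding one point.

Join each link $(e,v,t)$ to the sites $e$ and $(v,t)$ by edges of length 1. The distance between points at different sites is the shortest-path distance, truncated at 3. Distinct points at the same site are at distance $1/n$, where
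$$n=mH+aN'J+2am\le N^6$$
is the number of points. This defines a metric. Set $k=m-s$.

**Fair radii.** We have $n/k>mH/(m-s)\ge H+sm$. Also
$$k(H+J)-n=(m-s-aN')J-sH-2am\ge sm^2-2am\ge0 .$$
Thus $H+sm<n/k\le H+J$. It follows that every link has fair radius exactly 1. Any other point has at most $\max\{H+2a,\,J+m\}\le H+sm$ points at distance less than 2, so its fair radius is at least 2.

**A clique gives a cheap fair solution.** Choose $2s$ edges of a $\kappa$-clique. Open one point at every edge site except these $2s$. Also open one point at each of the $s$ vertex sites of the clique. This uses exactly $k$ centers.

Every link is adjacent to an open site. Every closed edge site is at distance 2 from an open vertex site. Every closed vertex site belongs to a vertex outside the clique, so it is at distance 2 from an open edge site. The solution is therefore 1-fair. Its cost is at most
$$2^p(2sH+aN'J)+2am+1\le2^{p+2}sH .$$

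**A cheap solution with fairness factor below 3 gives a dense subgraph.** Let $\Lambda\ge1$. Suppose that a set $S$ satisfies
$$|S|\le k,\qquad \operatorname{cost}(S)\le\Lambda\,2^{p+2}sH,\qquad d(x,S)<3\ \text{ for every link }x.\tag{6}$$
Let $E_0$ be the set of edges whose site contains no center. Each such site costs at least $H$, so $|E_0|\le2^{p+2}\Lambda s$. The number of centers outside the edge sites is at most $k-(m-|E_0|)=|E_0|-s$. Hence there is a set $E_1\subseteq E_0$ of at least $s$ edges none of whose links is a center.

Let $e\in E_1$, $v\in e$ and $t\le a$. The sites at distance less than 3 from $(e,v,t)$ are the site $e$, the links of $e$, the site $(v,t)$, and the links $(e',v,t)$. So a center lies at $(v,t)$ or at some $(e',v,t)$. Different pairs $(v,t)$ require different centers. The set $W$ of endpoints of $E_1$ therefore satisfies $a|W|\le|E_0|$, which gives
$$|W|\le2^{p+2}\Lambda\kappa .$$

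The set $W$ spans at least $s\ge\kappa^2/16$ edges. If $|W|\le\kappa$, pad it to $\kappa$ vertices. Otherwise, average over its $\kappa$-subsets. In both cases some $\kappa$-vertex subgraph has density at least $2^{-2p-7}\Lambda^{-2}$.

**Conclusion.** Take $c=c_0+1$ and $\Lambda=n^{1/(\log\log n)^c}$. Since $n\le N^6$, for all large $N$ we have
$$2^{-2p-7}\Lambda^{-2}>N^{-1/(\log\log N)^{c_0}}.$$
Run a $(\Lambda,\gamma)$-approximation with $\gamma<3$, and test whether its output satisfies (6). In the clique case it does. In the other case no set does. This contradicts Manurangsi's theorem. $\square$
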